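\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\def\Zs{{\check Z}}
\def\Ss{{\check S}}
\def\rank{{\rm rank\,}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nobreak\bigskip}
\title{\large{\bf A limit of central configurations keeps its dimension\\ with 6 bodies, and may lose it with 17}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} Albouy and Fernandes proved that the dimension of a 5-body central configuration cannot drop in a limit. Moeckel and Sim\'o had shown that it can with 946 bodies. We prove that it cannot with 6 bodies, and that it can with $n$ bodies for every $n\geq 17$. A drop from space to the plane occurs with 475 bodies. We also prove that there are no flat Dziobek configurations, whatever the number of bodies.

\sect{1. Introduction}

We consider $n$ bodies with distinct positions $q_i\in\R^p$ and masses $m_i>0$. The integer $p$ is arbitrary. The {\it dimension} of the configuration is the dimension of its affine hull. In a limit, the positions and the masses converge, and the limiting masses are positive. Our purpose is to find for which $n$ the dimension of central configurations is preserved in a limit.

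{\bf 1.1. Theorem.} Let $n\leq 6$. If $n$-body central configurations of dimension $d$ converge to a central configuration, the latter has dimension $d$.

{\bf 1.2. Theorem.} For every $n\geq 17$, some $n$-body central configuration of dimension 4 is a limit of central configurations of dimension 5. Some planar 475-body central configuration is a limit of central configurations of dimension 3.

The statement of Theorem 1.1 was known to be true for $n\leq5$ (Albouy and Fernandes [AF]) and false for $n=946$ (Moeckel [M], Moeckel and Sim\'o [MS]). The range $6\leq n\leq 945$ was left open in [AF]. It is now reduced to $7\leq n\leq 16$, which we are not able to decide. If only planar limits are considered, we do not know whether 475 can be lowered.

Let $r_{ij}=\|q_i-q_j\|$, $S_{ij}=r_{ij}^{-3}$ and $M=m_1+\cdots+m_n$. A configuration is {\it central}, with multiplier $\lambda>0$, if for all $i$
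$$\sum_{j\neq i}m_j\Ss_{ij}(q_i-q_j)=0,\qquad\hbox{where}\quad \Ss_{ij}=S_{ij}-\lambda/M.\eqno(1.1)$$
Theorem 1.1 will be deduced from an inequality.

{\bf 1.3. Theorem.} In a central configuration of $n\leq6$ bodies, of any dimension,
$$Q(\zeta)=\sum_{i<j}m_im_j\Ss_{ij}(\zeta_i-\zeta_j)^2\geq0\qquad\hbox{for all }\zeta\in\R^n,$$
with equality only if $\zeta_i=\ell(q_i)$ for some affine function $\ell$.

The form $-Q$ is the Hessian of the amended force function $\sum_{i<j}m_im_j(r_{ij}^{-1}+\lambda r_{ij}^2/2M)$ in a direction orthogonal to the configuration. The planar 5-body case of Theorem 1.3 is due to Albouy and Sun [AS]. Our proof does not use it.

In [AF], a central configuration of dimension at most $n-3$ for which $Q$ has rank one is called a {\it flat Dziobek configuration}. Such configurations are excluded there for $n=5$, and their existence for $n\geq6$ is left open.

{\bf 1.4. Theorem.} Whatever $n$, there is no flat Dziobek configuration. If $n$-body central configurations of dimension $n-2$ converge to a central configuration, the latter has dimension $n-2$.

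In \S 2 we replace the inequality of Theorem 1.3 by a problem in which the masses do not appear. Earlier work is discussed in \S 3. Theorems 1.3, 1.4 and 1.2 are proved in \S 4, \S 5 and \S 6, which are independent of each other. We come back to Theorem 1.1 in \S 7.

\sect{2. The Wintner-Conley matrix and its lowest eigenvector}

The {\it shifted Wintner-Conley matrix} $\Zs$ of a central configuration acts on the row vectors $\zeta\in\R^n$ by
$$(\zeta\Zs)_i=\sum_{j\neq i}m_j\Ss_{ij}(\zeta_i-\zeta_j).$$
It is self-adjoint for the inner product $\sum m_i\zeta_i\zeta_i'$, and its quadratic form is $Q$. By $(1.1)$, its kernel contains the {\it trivial} vectors $(\ell(q_1),\dots,\ell(q_n))$, where $\ell$ is affine. So, in dimension $d$,
$$\rank\Zs\leq n-1-d.\eqno(2.1)$$
The $n-1-d$ eigenvalues of $\Zs$ on the orthogonal complement of the trivial vectors are called {\it nontrivial}. Theorem 1.3 claims that they are positive.

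{\bf 2.1. Definition.} A {\it dependency} of the configuration is a $\xi\in\R^n$ such that $\sum\xi_i=0$ and $\sum\xi_iq_i=0$.

{\bf 2.2. Proposition.} If a central configuration has a nontrivial eigenvalue $\leq0$, it has a nonzero dependency $\xi$ such that
$$\sum_{i<j}\xi_i\xi_jS_{ij}(t_i-t_j)^2\geq0\qquad\hbox{for all $t\in\R^n$ with }\sum\xi_it_i=0.\eqno(2.2)$$

{\bf Proof.} Let $\nu\leq0$ be the least nontrivial eigenvalue. It is the least of all the eigenvalues of $\Zs$. Let $\zeta$ be a corresponding eigenvector, orthogonal to the trivial vectors. Then $\xi_i=m_i\zeta_i$ defines a nonzero dependency. The inner product of $\zeta\Zs=\nu\zeta$ with the vector $(\zeta_it_i^2)$ gives
$$\nu\sum m_i\zeta_i^2t_i^2=\sum_{i<j}m_im_j\Ss_{ij}(\zeta_i-\zeta_j)(\zeta_it_i^2-\zeta_jt_j^2).$$
Consequently
$$0\leq Q(\zeta_1t_1,\dots,\zeta_nt_n)-\nu\sum m_i\zeta_i^2t_i^2=\sum_{i<j}\xi_i\xi_j\Ss_{ij}(t_i-t_j)^2.$$
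We may replace $\Ss_{ij}$ by $S_{ij}$, since $\sum_{i<j}\xi_i\xi_j(t_i-t_j)^2=-(\sum\xi_it_i)^2=0$. QED

{\bf Remark.} The coordinates of the $q_i$'s are admissible choices of $t$. If the law of attraction were $S_{ij}=r_{ij}^{-a}$, summing $(2.2)$ over the coordinates would give $\sum_{i\neq j}\xi_i\xi_jr_{ij}^{2-a}\geq0$. This sum is $-\sum\xi_i^2$ if $a=2$, and it is negative if $0<a<2$ by a theorem of Schoenberg [Sc]. So, for $0<a\leq2$, and in particular for the logarithmic potential, Theorem 1.3 and its consequence Theorem 1.1 hold for every $n$. For $a=3$ the close pairs of bodies spoil this choice of $t$, and we shall need better ones.

{\bf 2.3. Two groups of bodies.} Assume $(2.2)$. Let $P$ and $N$ be the sets of indices where $\xi$ is positive and negative, respectively. We normalize $\xi$ in such a way that the weights $w_i=|\xi_i|$ have sum 1 on $P$, and hence on $N$. The two weighted groups have the same barycenter, which we take as the origin. We set
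$$I_P=\sum_{i\in P}w_i\|q_i\|^2,\qquad I_N=\sum_{j\in N}w_j\|q_j\|^2,$$
and, for $i\in P$,
$$A_i=\sum_{j\in N}w_jS_{ij},\qquad \rho_i^2=\sum_{j\in N}w_jr_{ij}^2=\|q_i\|^2+I_N.$$
By convexity, $A_i\geq\rho_i^{-3}$. Let $(f_i)_{i\in P}$ be vectors with $\sum w_if_i=0$. We extend each coordinate of $f$ by zero outside $P$, apply $(2.2)$ and sum. We get
$$\sum_{i,j\in P,\ i<j}w_iw_jS_{ij}\|f_i-f_j\|^2\geq\sum_{i\in P}w_iA_i\|f_i\|^2.\eqno(2.3)$$
The scalar choice $f_i=1-w_i$, and $f_j=-w_i$ for $j\neq i$, gives for each $i\in P$
$$\sum_{j\in P\setminus\{i\}}w_jS_{ij}\geq(1-w_i)^2A_i+w_i\sum_{j\in P\setminus\{i\}}w_jA_j.\eqno(2.4)$$
The same inequalities hold with $P$ and $N$ exchanged.

\sect{3. Context of the theorems}

{\bf 3.1. Previous works.} Conley proved that the nontrivial eigenvalues of a collinear central configuration are positive (see [P]). Moeckel [M] proved that $\Zs$ always has a nonnegative trace. He also found a negative eigenvalue for a regular 473-gon with a body at its center. The bifurcation studied in [M] and [MS] involves two nested 473-gons. The question of the changes of dimension with few bodies is Problem 17 in [ACS].

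The 5-body results of [AF] and [AS] rest on a discussion of the possible shapes of five points in the plane. More recently, Dias [D] studied the stratification of the central configurations by $\rank\Zs$. Using Connelly's theorem on tensegrities, he excluded a zero nontrivial eigenvalue for the strictly convex planar configurations in which $\Ss_{ij}$ is positive on the sides and negative on the diagonals.

We will need one published statement, a form of Dziobek's relations. The sign in it comes from Moeckel's trace inequality.

{\bf 3.2. Proposition ([AF], Proposition 4.5).} If a central configuration has $\rank\Zs=1$, there is a nonzero dependency $\Delta$ such that $m_im_j\Ss_{ij}=-\Delta_i\Delta_j$ for all $i\neq j$.

{\bf 3.3. Origin of the tools.} The identity in the proof of 2.2 is the classical ground state substitution. Multiplying a first eigenfunction by the coordinates is the device of Payne, P\'olya and Weinberger [PPW]. The minimization problem in the proof of 4.1 is known in statistics as convex, or sum-of-norms, clustering [HJBV], [LOL]. The last step of \S 5 is Doeblin's coupling estimate for Markov chains.

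The examples of \S 6 start from Moeckel's centered polygon, whose center we replace by a second polygon in an orthogonal plane. The planar family of two twisted polygons that we use is well known (see [BC]). For a different question, about perverse configurations, Shibayama [Sh] also found that one more dimension allows far fewer bodies.

\sect{4. Proof of Theorem 1.3}

{\bf Idea of the proof.} Inequality $(2.3)$ says that the points of $P$ are tied to each other more strongly than to $N$. To contradict it we need vectors $f_i$ which resemble the $q_i$'s, but which coincide on close pairs. We obtain them by shrinking $P$ progressively to its barycenter. This is enough unless both groups have three points. That case is settled by $(2.4)$ and an inequality about triangles.

{\bf 4.1. Proposition.} In the situation of 2.3, if $P$ has $k\geq2$ points, then
$$\Bigl(\sum_{i\in P}w_i\frac{\|q_i\|^2}{\rho_i^2}\Bigr)^3<\frac{(k-1)^3}{16k}.$$

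{\bf Proof.} All the indices are in $P$. For $\varepsilon\geq0$, let $f=f(\varepsilon)$ be the minimum point of the strictly convex function
$$\frac12\sum w_i\|f_i-q_i\|^2+\varepsilon\sum_{i<j}w_iw_j\|f_i-f_j\|.$$
It depends continuously on $\varepsilon$. The optimality condition is
$$q_i=f_i+\varepsilon\sum_{j\neq i}w_je_{ij},\eqno(4.1)$$
for some vectors $e_{ij}=-e_{ji}$ with $\|e_{ij}\|\leq1$ and $\langle e_{ij},f_i-f_j\rangle=\|f_i-f_j\|$. It follows that $\sum w_if_i=0$ and that
$$\|f_i\|\geq\|q_i\|-\varepsilon(1-w_i).\eqno(4.2)$$
For distinct $i,j,h$ we have $\langle e_{ih}-e_{jh},f_i-f_h\rangle\geq0$ and $\langle e_{ih}-e_{jh},f_h-f_j\rangle\geq0$, and so $\langle e_{ih}-e_{jh},f_i-f_j\rangle\geq0$. If $f_i\neq f_j$, we subtract the equations $(4.1)$ for $i$ and $j$ and project on the unit vector $e_{ij}$. This gives $r_{ij}\geq\|f_i-f_j\|+\varepsilon(w_i+w_j)$. In all cases,
$$\|f_i-f_j\|\leq\max\bigl(0,\ r_{ij}-\varepsilon(w_i+w_j)\bigr).\eqno(4.3)$$
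From $(4.2)$ and $(4.3)$,
$$3\int_0^\infty\|f_i\|^2d\varepsilon\geq\frac{\|q_i\|^3}{1-w_i},\qquad 3\int_0^\infty\|f_i-f_j\|^2d\varepsilon\leq\frac{r_{ij}^3}{w_i+w_j}.$$
We apply $(2.3)$ to $f(\varepsilon)$, integrate, and use $A_i\geq\rho_i^{-3}$:
$$\sum\frac{w_i}{1-w_i}\frac{\|q_i\|^3}{\rho_i^3}\leq\sum_{i<j}\frac{w_iw_j}{w_i+w_j}\leq\sum_{i<j}\frac{w_i+w_j}{4}=\frac{k-1}{4}.$$
By H\"older's inequality, the cube in the statement is at most
$$\Bigl(\frac{k-1}{4}\Bigr)^2\sum w_i(1-w_i)^2.$$
Finally, $\sum w_i(1-w_i)^2<\sum w_i(1-w_i)\leq(k-1)/k$. QED

{\bf 4.2. Proposition.} In the situation of 2.3, if $N$ has two points, then
$$\sum_{i\in P}w_i\frac{\|q_i\|^2}{\rho_i^2}\geq\frac34.$$

{\bf Proof.} Let $N=\{1,2\}$, and rescale so that $r_{12}=1$. Then $I_N=h^2$, where $h=\sqrt{w_1w_2}\leq1/2$. Inequality $(2.4)$ for the group $N$ reads
$$1\geq\sum_{i\in P}w_i(w_2S_{i1}+w_1S_{i2}).$$
We have $\rho_i^2=w_1r_{i1}^2+w_2r_{i2}^2\geq2h\,r_{i1}r_{i2}$. Hence
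$$w_2S_{i1}+w_1S_{i2}\geq2h(r_{i1}r_{i2})^{-3/2}\geq(2h)^{5/2}\rho_i^{-3}\geq(2h/\rho_i)^3.$$
So $\sum w_i(h/\rho_i)^3\leq1/8$, and by H\"older's inequality $\sum w_i(h/\rho_i)^2\leq1/4$. We conclude by $\rho_i^2=\|q_i\|^2+h^2$. QED

{\bf 4.3. Proposition.} Consider three distinct points with positive weights $w_1,w_2,w_3$ of sum 1, and let $s_i=\sum_jw_jr_{ij}^2$. Then, for at least one $i$,
$$\sum_{j\neq i}w_jS_{ij}<(1-w_i)^2s_i^{-3/2}+w_i\sum_{j\neq i}w_js_j^{-3/2}.$$

{\bf Proof.} We number the points in such a way that $r_{12}$ is a longest side and that $w_1(1-w_1)r_{13}^2\geq w_2(1-w_2)r_{23}^2$. We prove the inequality for $i=1$. We rescale so that $r_{13}=1$, and set $a=r_{23}$, $c=r_{12}$, $W=1-w_1$. Then
$$s_1=w_3+w_2c^2,\qquad s_2=w_3a^2+w_1c^2,\qquad s_3=w_1+w_2a^2.$$
We have to show that $D=T_1+T_2+T_3-w_3-w_2c^{-3}$ is positive, where
$$T_1=W^2s_1^{-3/2},\qquad T_2=w_1w_2s_2^{-3/2},\qquad T_3=w_1w_3s_3^{-3/2}.$$
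We define $x,y\in(0,1)$ by $x^2=w_1/(w_1+w_3)$ and $y^2=w_2/(w_2+w_3)$. Our numbering gives $a\leq x/y$ and $1\leq c\leq1+a$.

The function $D$ decreases with $a$. It also decreases with $c$ for $c\geq1$. Indeed $T_2$ decreases, and $s_1\leq Wc^2$ gives $\partial T_1/\partial c\leq-3w_2W^{-1/2}c^{-4}<-3w_2c^{-4}$. So we may assume
$$a=x/y,\qquad c=1+x/y.$$
We set $v=1-x^2$, $\Sigma=1+x^2+2xy$ and $X=v/(x+y)^2$. Then
$$w_1=\frac{x^2(1-y^2)}{1-x^2y^2},\qquad W=\frac{v}{1-x^2y^2},\qquad w_2=Wy^2,\qquad w_3=W(1-y^2),$$
$$s_1=W\Sigma,\qquad s_2=w_1c^2(1+X),\qquad s_3=\frac{x^2(2-x^2-y^2)}{1-x^2y^2}.$$
Since $x\sqrt v\leq1/2$ and $2-x^2-y^2\leq2(1-xy)$,
$$\frac{4T_1T_3}{w_3^2}=\frac{4(1-x^2y^2)}{x\sqrt v\,\Sigma^{3/2}(2-x^2-y^2)^{3/2}}\geq\frac{1}{\sqrt{1-x^2y^2}}\Bigl(\frac{2+2xy}{\Sigma}\Bigr)^{3/2}>1+\frac{3v}{2\Sigma}.\eqno(4.4)$$
The last step uses $2+2xy=\Sigma+v$. In particular $T_1+T_3>w_3$. It remains to take care of the term $w_2c^{-3}$.

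{\bf First case: $y^2\leq2/5$.} From $s_2\leq(w_1+w_3)c^2$ we get $T_2\geq x^2w_2c^{-3}$. From $s_1\leq Wc^2$ we get $T_1\geq Wc^{-3}$. Thus $w_2c^{-3}-T_2\leq vy^2T_1\leq2vT_1/5$, and
$$D\geq(1-2v/5)T_1+T_3-w_3\geq2\sqrt{(1-2v/5)T_1T_3}-w_3.$$
This is positive by $(4.4)$. Indeed $\Sigma\leq1+2x^2+y^2\leq7/5+2x^2$, so that
$$\Bigl(1-\frac{2v}5\Bigr)\Bigl(1+\frac{3v}{2\Sigma}\Bigr)=1+\frac{v(9+6x^2-4\Sigma)}{10\Sigma}>1.$$

{\bf Second case: $y^2>2/5$.} It is enough to show that $T_2\geq w_2c^{-3}$, which means $(1+X)^3\leq1/w_1$. As $1/w_1=1+X(x+y)^2/(x^2(1-y^2))$, this is
$$(1-y^2)\,x^2(3+3X+X^2)\leq(x+y)^2.$$
We have $xX\leq1/(4y)$ and $y>5/8$. The left-hand side is thus at most $1.8x^2+0.72x+0.1$. The right-hand side is at least $x^2+1.25x+0.4$, which is greater since $0<x<1$. QED

{\bf Impossibility of a nonpositive eigenvalue.} Assume that $n\leq6$ and that a nontrivial eigenvalue is $\leq0$. We are in the situation of 2.3. We may assume that $P$ has $k$ points and $N$ has $l\leq k$ points, with $k+l\leq6$. As there is no collision, $k\geq2$.

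If $l=1$, then $I_N=0$ and $\rho_i=\|q_i\|$. Proposition 4.1 gives $16k<(k-1)^3$, which is false for $k\leq5$.

If $l=2$, Propositions 4.1 and 4.2 give $27/64<(k-1)^3/(16k)$, which is false for $k\leq4$.

If $l=k=3$, we may assume $I_N\leq I_P$. For $i\in P$, we have $\rho_i^2\leq\|q_i\|^2+I_P=s_i$, with $s_i$ as in Proposition 4.3. So $A_i\geq s_i^{-3/2}$, and $(2.4)$ contradicts Proposition 4.3.

This proves Theorem 1.3.

\sect{5. Flat Dziobek configurations}

{\bf 5.1. Proposition.} An $n$-body central configuration with $\rank\Zs=1$ has dimension $n-2$.

{\bf Proof.} We rescale so that $\lambda=M$, take $\Delta$ from Proposition 3.2, and set $\delta_i=\Delta_i/m_i$. We have to show that every dependency is proportional to $\Delta$. For $i\neq j$, let
$$b_{ij}=r_{ij}^2-1=(1-\delta_i\delta_j)^{-2/3}-1.$$
This is an increasing function of $\delta_i\delta_j$, which has the sign of $\delta_i\delta_j$. For a dependency $\xi$, the sum $\sum_j\xi_jr_{ij}^2$ equals $\kappa(\xi)=\sum_j\xi_j\|q_j\|^2$ for all $i$. Hence
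$$\sum_{j\neq i}b_{ij}\xi_j=\kappa(\xi)+\xi_i.\eqno(5.1)$$

{\bf First step.} {\it If a dependency $\Delta'$ has the same signs and the same zeros as $\Delta$, and if $\kappa(\Delta')=0$, then every dependency $\xi$ is proportional to $\Delta'$.} Indeed, set $t_i=\xi_i/\Delta'_i$ when $\delta_i\neq0$. Using $(5.1)$ for $\xi$, and then for $\Delta'$, we find
$$0=\sum_i\xi_i^2-\sum_{i\neq j}b_{ij}\xi_i\xi_j=\sum_{\delta_i=0}\xi_i^2+\sum_{i<j,\ \delta_i\delta_j\neq0}b_{ij}\Delta_i'\Delta_j'(t_i-t_j)^2.$$
All the coefficients in the last sum are positive, which proves the claim.

{\bf Second step.} If $\kappa(\Delta)=0$, we are done. Changing $\Delta$ into $-\Delta$ if necessary, we assume $\kappa=\kappa(\Delta)>0$. By $(5.1)$, no $\delta_i$ vanishes. Suppose that the space of dependencies has dimension at least 2. It contains a $\xi\neq0$ with $\kappa(\xi)=0$. The numbers $t_i=\xi_i/\Delta_i$ are not all equal. By the first step, they are neither all positive nor all negative. Let $t_i\geq0$ be the greatest and $t_h\leq0$ the least.

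We set $k_{gj}=b_{gj}\Delta_j$, which has the sign of $\delta_g$. Equations $(5.1)$ give, for all $g$,
$$\sum_{j\neq g}k_{gj}=\kappa+\Delta_g,\qquad\sum_{j\neq g}k_{gj}(t_g-t_j)=\kappa t_g.\eqno(5.2)$$
The second equation, with $g=i$ and $g=h$, shows that $\delta_i>0$ and $\delta_h>0$. Changing $\xi$ into $-\xi$ if necessary, we assume $\delta_i\geq\delta_h$. Then $k_{ij}\geq k_{hj}>0$ for all $j\neq i,h$, whatever the sign of $\delta_j$. By $(5.2)$,
\begin{align*}
\kappa(t_i-t_h)&=\sum_{j\neq i}k_{ij}(t_i-t_j)+\sum_{j\neq h}k_{hj}(t_j-t_h)\\
&\geq\sum_{j\neq h}k_{hj}(t_i-t_h)=(\kappa+\Delta_h)(t_i-t_h).
\end{align*}
This contradicts $\Delta_h>0$. QED

\sect{6. Changes of dimension. Proof of Theorem 1.2}

Let
$$\sigma_k=\frac1{4k}\sum_{j=1}^{k-1}\frac1{\sin(\pi j/k)}.$$
A regular $k$-gon of radius $R$ with equal masses is central, with $\lambda/M=\sigma_k/R^3$. Evaluating these finite sums gives the following rounded values.
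$$\begin{array}{c|cccccc}
k&4&8&9&10&11&12\\ \hline
\sigma_k&0.2393&0.3506&0.3694&0.3862&0.4015&0.4153\\
\sigma_k^{2/3}&0.3854&0.4972&0.5149&0.5304&0.5442&0.5567
\end{array}$$
Also $\sigma_{237}\approx0.8903$ and $\sigma_{474}\approx1.0006$. We shall use the inequalities
$$\sigma_4^{2/3}+\sigma_l^{2/3}<1<\sigma_8^{2/3}+\sigma_l^{2/3}\quad(9\leq l\leq12),\qquad\sigma_{237}<1<\sigma_{474}.\eqno(6.1)$$

{\bf Idea of the proof.} We place a $2k$-gon and an $l$-gon in orthogonal planes. The $2k$-gon is made of two $k$-gons, and we deform it until one of them has no mass. By $(6.1)$, the eigenvalue associated with separating the two planes changes sign on the way. A degree argument then produces the bifurcation, and allows us to add more bodies.

{\bf 6.1. The equations.} We take either $k=4$ and $9\leq l\leq12$, or $k=237$ and $l=1$. Let $\omega=e^{\pi\sqrt{-1}/k}$ and $\omega'=e^{2\pi\sqrt{-1}/l}$. We consider three rings in $\C\times\C\times\R$, the last coordinate being called vertical.
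$$\begin{array}{lll}
\hbox{ring }A:&k\hbox{ bodies at }(\omega^{2j+1},0,\varepsilon\mu\eta),&\hbox{total mass }m,\\
\hbox{ring }B:&k\hbox{ bodies at }(\tau\omega^{2j},0,0),&\hbox{total mass }1,\\
\hbox{ring }C:&l\hbox{ bodies at }(0,c\,\omega'^{\,j},\varepsilon),&\hbox{total mass }\mu.
\end{array}$$
The masses are equal within each ring. If $l=1$ we set $c=0$; otherwise $c>0$. The dimension is 4 for $\varepsilon=0$ and 5 for $\varepsilon\neq0$. If $l=1$, these numbers are 2 and 3.

Let $\langle\cdot\rangle$ denote the mean over the bodies of $A$. Let $\theta$ be the polar angle of such a body, and $r$ its distance to the body $(\tau,0,0)$. We set
$$S_{AB}=\langle r^{-3}\rangle,\quad\Gamma=\langle r^{-3}\cos\theta\rangle,\quad K_A=S_{AB}-\tau\Gamma,\quad K_B=S_{AB}-\Gamma/\tau.$$
We have $\Gamma>0$, since $\langle\cos\theta\rangle=0$ and $r^{-3}$ increases with $\cos\theta$. All the distances between $A$ and $C$ are equal, which defines $S_{AC}$, and similarly $S_{BC}$. A check accent again means that $\lambda/M$ is subtracted, with $M=m+1+\mu$.

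By symmetry, $(1.1)$ reduces to one radial and one vertical equation for each ring. The radial equations are
$$m\sigma_k+K_A+\mu S_{AC}=\lambda,\qquad mK_B+\sigma_k\tau^{-3}+\mu S_{BC}=\lambda,\eqno(6.2)$$
$$mS_{AC}+S_{BC}+\mu\sigma_lc^{-3}=\lambda,\eqno(6.3)$$
the last one being absent if $l=1$. The vertical equation of $B$ follows from the other two, by action and reaction. Those of $A$ and $C$, divided by $\varepsilon\mu$ and by $\varepsilon$, are
$$\Ss_{AB}\eta+\Ss_{AC}(\mu\eta-1)=0,\eqno(6.4)$$
$$m\Ss_{AC}(1-\mu\eta)+\Ss_{BC}=0.\eqno(6.5)$$
If $l>1$, we subtract $(6.5)$ from $(6.3)$, divide by $\mu$, and replace $(6.5)$ by the result:
$$\sigma_lc^{-3}-\lambda/M+m\Ss_{AC}\eta=0.\eqno(6.6)$$
We obtain a system $E(\varepsilon,\mu)$ with as many equations as unknowns. The unknowns are $\tau$, $m$, $\lambda$, $\eta$, and also $c$ if $l>1$. The system extends smoothly to $\varepsilon=0$ and to $\mu=0$.

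{\bf 6.2. Proposition.} Let $\varepsilon=0$. There is a $\tau_1>1$ such that $K_A>\sigma_k\tau^{-3}$ on $[1,\tau_1)$, with equality at $\tau_1$, and such that $K_B>\sigma_k$ on $[1,\tau_1]$. If $k=4$, we also have $K_B<1$ on $[1,\tau_1]$.

{\bf Proof.} At $\tau=1$ we have $K_A=K_B=2\sigma_{2k}-\sigma_k>\sigma_k$. We take for $\tau_1$ the first zero of $K_A-\sigma_k\tau^{-3}$.

Let $k=4$. At $\tau=3/2$ we find $K_A<0.06<0.07<\sigma_4\tau^{-3}$, so $\tau_1$ exists and $\tau_1<3/2$. We have
$$2\tau K_B=\psi(\tau-1/\sqrt2)+\psi(\tau+1/\sqrt2),\qquad\psi(x)=x(x^2+1/2)^{-3/2}.$$
The function $\psi$ increases on $[0,1/2]$ and then decreases, and $\psi(1/2)<1$. So $K_B<1$. For $1\leq\tau\leq3/2$, the values at the endpoints show that the first term exceeds $0.65$ and the second $0.17$. So $K_B>0.27>\sigma_4$.

Let $k=237$ and $1\leq\tau\leq1.01$. The two terms $\theta=\pm\pi/k$ have $r<1/50$, while the terms with $\cos\theta<0$ have $r>1$. This gives $\Gamma>1000$, and
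$$K_B-K_A=(\tau-1/\tau)\Gamma\geq1000(\tau-1).\eqno(6.7)$$
On the other hand, $K_A+\tau^2K_B=\langle1/r\rangle$ is at most its value at $\tau=1$, which is $4\sigma_{474}-2\sigma_{237}<3$. Hence $K_A<0$ at $\tau=1.01$, so $\tau_1$ exists and $\tau_1<1.01$. On $(1,\tau_1]$ we have $K_A\geq\sigma_k\tau^{-3}\geq\sigma_k-3(\tau-1)$, and $(6.7)$ gives $K_B>\sigma_k$. QED

We call {\it admissible} a bounded open set of values of the unknowns if, on its closure, $\tau\geq1$, the multiplier and the unknown masses are positive, and there is no collision at $\varepsilon=0$.

{\bf 6.3. Proposition.} For small $\mu>0$, the system $E(0,\mu)$ has a nonzero Brouwer degree on an admissible set.

{\bf Proof.} It is enough to prove this for $E(0,0)$. We solve all the equations but the last, with $\tau\in[1,\tau_1]$ as a parameter.

Equations $(6.2)$ are linear in $(m,\lambda)$ and give
$$m=\frac{K_A-\sigma_k\tau^{-3}}{K_B-\sigma_k},\qquad\lambda=mK_B+\sigma_k\tau^{-3}>0.$$
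Thus $m=1$ at $\tau=1$, $m>0$ on $[1,\tau_1)$, and $m=0$ at $\tau_1$. If $l>1$, the left-hand side of $(6.3)$ is $m(1+c^2)^{-3/2}+(\tau^2+c^2)^{-3/2}$. It decreases from $m+\tau^{-3}$ to $0$, and $m+\tau^{-3}>\lambda$ since $K_B<1$ and $\sigma_4<1$. So $(6.3)$ has a unique root $c>0$, which is simple. Next, $K_A<S_{AB}$ and $\sigma_k<K_B<S_{AB}$ give $\lambda=m\sigma_k+K_A<MS_{AB}$. So $\Ss_{AB}>0$, and $(6.4)$ determines $\eta$.

These equations therefore define a curve parametrized by $\tau$, along which their Jacobian with respect to the other unknowns is invertible. We claim that the left-hand side of the last equation has opposite signs at the two ends of this curve.

Let $l=1$. The left-hand side of $(6.5)$ is $2(1-\sigma_{2k})<0$ at $\tau=1$. It is $\tau_1^{-3}(1-\sigma_k)>0$ at $\tau_1$.

Let $l>1$. At $\tau=1$ we have $\lambda/M=\sigma_8$, $\Ss_{AC}=0$ and $c^2=\sigma_8^{-2/3}-1$. The left-hand side of $(6.6)$ is $\sigma_lc^{-3}-\sigma_8$, which has the sign of $\sigma_l^{2/3}+\sigma_8^{2/3}-1$. At $\tau_1$ we have $m=0$, $\lambda/M=\sigma_4\tau_1^{-3}$ and $c^2=\tau_1^2(\sigma_4^{-2/3}-1)$. The left-hand side has the sign of $\sigma_l^{2/3}+\sigma_4^{2/3}-1$. The claim follows from $(6.1)$.

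We choose $\tau_2<\tau_1$ close enough to $\tau_1$ for the sign to be the same. A thin tube around the part $1<\tau<\tau_2$ of the curve is admissible, and the degree on it is $\pm1$. QED

{\bf 6.4. Adding squares.} Let $k=4$, and fix $\mu>0$ as in Proposition 6.3. We show that a ring $D$ of four bodies may be added while keeping a nonzero degree on an admissible set $\Omega$. The argument may be repeated any number of times.

Let $R$ be the radius of the outermost ring of the first plane, which is $B$ or the last ring added. We place $D$ at the points $(x\omega^{2j},0,\varepsilon\zeta)$, with $x=R+g$. There are two new unknowns, $g>0$ and $\zeta$. There are two new equations, the radial equation of $D$ and its vertical equation divided by $\varepsilon$.

We first give the mass zero to $D$, so that the old equations are unchanged, and we take $\varepsilon=0$. Let $x_j$ be the real part of the first coordinate of an old body $j$. Let $S_j$ be the inverse cube of its distance to $(x,0,0)$. The radial equation is
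$$H=\sum m_jS_j(x-x_j)-\lambda x=0.$$
Uniformly on the closure of $\Omega$, $H>0$ for small $g$ and $H<0$ for large $g$. The vertical equation is affine in $\zeta$, with coefficient $\sum m_jS_j-\lambda$. Where $H=0$, this coefficient equals $\sum m_jS_jx_j/x$. It is positive, since the configuration is symmetric under $x_j\mapsto-x_j$ and the bodies with $x_j>0$ are the nearer ones.

Consider the set $\Omega\times\{g_0<g<1/g_0\}\times\{|\zeta|<\zeta_0\}$, with $g_0$ small and then $\zeta_0$ large. We deform linearly the left-hand side of the vertical equation into $\zeta$, and then $H$ into $1-g$. No solution meets the boundary during these deformations. So the degree on this set is, up to sign, the degree on $\Omega$. It remains nonzero when $D$ receives a small positive mass, which we then fix.

{\bf The limit.} Every $n\geq17$ may be written $8+l+4j$, with $9\leq l\leq12$ and $j\geq0$. We use $k=4$ and add $j$ squares. For $n=475$ we use $k=237$ and $l=1$. In each case the system has a nonzero degree at $\varepsilon=0$ on an admissible set. It thus has a solution in this set for every small $\varepsilon>0$. This solution is a central configuration of dimension 5, or 3 if $l=1$. Along a sequence $\varepsilon\to0$, the unknowns converge in the closure of the admissible set. The limit has positive masses and no collision. It is a central configuration of dimension 4, or 2 if $l=1$. Theorem 1.2 is proved.

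{\bf Remark.} The construction narrowly fails for $n=16$, since $2\sigma_8^{2/3}\approx0.9944$.

\sect{7. Proofs of Theorems 1.1 and 1.4}

We use the rank argument of [AF], \S 3. Suppose that central configurations of dimension $d$ converge to a central configuration of dimension $d'$. Clearly $d'\leq d$. The multipliers converge, and so do the matrices $\Zs$. By $(2.1)$ and the lower semi-continuity of the rank, the limiting matrix satisfies $\rank\Zs\leq n-1-d$.

If $n\leq6$, Theorem 1.3 gives $\rank\Zs=n-1-d'$. So $d'=d$, which is Theorem 1.1.

Now let $n$ be arbitrary. Proposition 5.1 is the first claim of Theorem 1.4. If $d=n-2$, the limiting matrix has rank at most 1. Rank 0 would mean that all the mutual distances are equal, and so that $d'=n-1>d$. The rank is therefore 1, and Proposition 5.1 gives $d'=n-2$. This is the second claim.

\sect{References}

{\small\parindent=0pt

[ACS] A. Albouy, H.E. Cabral, A.A. Santos, Some problems on the classical $n$-body problem, {\it Celest. Mech. Dyn. Astron.} 113 (2012), 369--375.

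[AF] A. Albouy, A.C. Fernandes, A limit of nonplanar 5-body central configurations is nonplanar, arXiv:2308.12901.

[AS] A. Albouy, J. Sun, On the eigenvalues of a central configuration, arXiv:2512.00661.

[BC] E. Barrab\'es, J.M. Cors, On central configurations of twisted crowns, arXiv:1612.07135.

[D] T. Dias, Brehm--Wintner--Conley dimension, Pl\"ucker coordinates, and generalized Dziobek--Williams equations for central configurations, arXiv:2608.07771.

[HJBV] T.D. Hocking, A. Joulin, F. Bach, J.-P. Vert, Clusterpath: an algorithm for clustering using convex fusion penalties, {\it Proc. 28th Int. Conf. on Machine Learning} (2011).

[LOL] F. Lindsten, H. Ohlsson, L. Ljung, Clustering using sum-of-norms regularization, {\it IEEE Statistical Signal Processing Workshop} (2011).

[M] R. Moeckel, On central configurations, {\it Math. Z.} 205 (1990), 499--517.

[MS] R. Moeckel, C. Sim\'o, Bifurcation of spatial central configurations from planar ones, {\it SIAM J. Math. Anal.} 26 (1995), 978--998.

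[P] F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, {\it Arch. Rational Mech. Anal.} 97 (1987), 59--74.

[PPW] L.E. Payne, G. P\'olya, H.F. Weinberger, On the ratio of consecutive eigenvalues, {\it J. Math. and Phys.} 35 (1956), 289--298.

[Sc] I.J. Schoenberg, On certain metric spaces arising from Euclidean spaces by a change of metric and their imbedding in Hilbert space, {\it Ann. of Math.} 38 (1937), 787--793.

[Sh] M. Shibayama, Existence of really perverse central configurations in the spatial $N$-body problem, arXiv:2601.10760.

}

\end{document}
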